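# Singular weak-interaction limit and exact edge modes in random Ising-Majorana chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the random interacting Ising-Majorana chain at infinite temperature, at a distance $\delta$ from self-duality. We prove that the localization length for bath-induced relaxation, defined through small fractional moments, jumps when a vanishingly weak random interaction is switched on. With this length the avalanche criterion is met for $0<|\delta|<2\ln2$, twice the window obtained from free fermions. We also prove, at any interaction strength, that end-to-end spin-glass order forces an exactly conserved edge mode.

***Introduction—*** Whether disorder can stop an interacting system from thermalizing is the central question of many-body localization (MBL) [1]. In one dimension, MBL has been established under an assumption on level statistics [2,3], or for very singular weak-link disorder [3]. Its stability is believed to be limited by avalanches [4]: a thermal region keeps growing if it relaxes spins at distance $L$ faster than its level spacing $4^{-L}$. Writing that rate as $e^{-2L/\xi}$, localization is lost for $\xi>\xi^*=1/\ln2$.

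A natural testing ground is the $\mathbb Z_2$-symmetric Ising-Majorana chain

$$
\mathcal H=\sum_i J_i\sigma^x_i\sigma^x_{i+1}+h_i\sigma^z_i+g_{2i-1}\sigma^z_i\sigma^z_{i+1}+g_{2i}\sigma^x_i\sigma^x_{i+2}. \tag{1}
$$

Its paramagnetic and spin-glass MBL regimes [5] are found numerically to be separated by an ergodic one [6]. Laflorencie, Lemarié and Macé [7] inserted the free-fermion length $1/|\delta|$, with $\delta=\overline{\ln J}-\overline{\ln h}$, into the avalanche criterion. They obtained an ergodic window $|\delta|<\ln2$ at vanishing interaction, and noted that it might be wider. They also conjectured that the spin glass carries a strong zero mode.

Free-fermion lengths have been used in the same way for other chains [8]. Simulations at finite interaction [9,10], however, show that avalanches spread through rare many-body near-resonances, which a free chain lacks. As for exact zero modes, they are known in free, integrable or specially constructed chains [11,12]. Two questions therefore remain: (i) does the free length really govern the limit of vanishing interaction, and (ii) does spin-glass order imply a zero mode?

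***Main results—*** We take an open chain of $L$ spins with independent, uniformly distributed couplings

$$J_i\in[0,e^{\delta/2}],\qquad h_i\in[0,e^{-\delta/2}],\qquad g_k\in[g,g+w].$$

Reference [7] has $w=0$. We need $w>0$, but $w$ may be as small as any fixed power of $g$.

Let $\mathcal I$ be the infinite-time average of $\sigma^z_L$, a standard local integral of motion [13]. A Markovian bath acting through $\sigma_1^x$ [9,10] makes it decay at the initial golden-rule rate

$$
\Gamma_L=2^{-L}\,\mathrm{Tr}\big|[\sigma_1^x,\mathcal I]\big|^2
=2^{-L}\sum_{m,n}|\langle m|\sigma_1^x|n\rangle|^2\big(\langle\sigma^z_L\rangle_m-\langle\sigma^z_L\rangle_n\big)^2, \tag{2}
$$

where the second form holds for a nondegenerate spectrum. We define

$$
1/\xi=\sup\{\kappa:\ \mathbb P(\Gamma_L>e^{-2\kappa L})\text{ decays exponentially in }L\}. \tag{3}
$$

Since $\Gamma_L\le4$, this is also the best $\kappa$ in a fractional-moment bound [14] $\overline{\Gamma_L^{\,p}}\le Ce^{-2p\kappa L}$, with $p>0$ as small as one likes. Duality exchanges $\pm\delta$ in the bulk, so for the avalanche problem we set $\delta=-d<0$.

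**Theorem 1.** *(a) For $g=w=0$, one has $\xi=1/d$.*

*(b) Let $0<d<\frac52\ln2$. Let $g$ and $w$ vanish with $L$, with $w\le g\le e^{-L^{0.95}}$ and $w=e^{-o(L)}$. For every $\kappa>\max(d/3,\,d-\ln2)$,*

$$
\mathbb P(\Gamma_L>e^{-2\kappa L})\ \ge\ g\,w\,e^{-O(L^{0.9})}=e^{-o(L)}. \tag{4}
$$

Table I compares the two cases.

| | $1/\xi$ | $\xi>\xi^*$ holds for |
|---|---|---|
| Free chain, as in Ref. [7] | $d$ | $d<\ln2$ |
| Vanishing interaction | $\le\max(d/3,\,d-\ln2)$ | $d<2\ln2$ |

*Table I. Inverse localization length (3) and the resulting avalanche window.*

The second result holds at fixed interaction. In the semi-infinite chain, let $\Psi$ be the infinite-time average of $\sigma_1^x$ and $Z=\langle\Psi^2\rangle_\infty$ its infinite-temperature weight. Define the end-to-end order parameter

$$q=\limsup_{L\to\infty}\ \overline{2^{-L}\textstyle\sum_n\langle n|\sigma_1^x\sigma_L^x|n\rangle^2}.$$

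**Theorem 2.** *For any fixed $\delta$, $g$ and $w>0$, one has $\overline Z\ge\sqrt q$. For $w=0$, one has $\overline Z>0$ whenever $q>1/2$.*

***Majorana chain and free modes—*** With $t_{2j-1}=h_j$ and $t_{2j}=J_j$, the Jordan-Wigner transformation gives

$$\mathcal H=-i\sum_k t_k\gamma_k\gamma_{k+1}-\sum_k g_k\gamma_k\gamma_{k+1}\gamma_{k+2}\gamma_{k+3},\qquad \sigma_1^x=\gamma_1.$$

Let $A$ be the symmetric tridiagonal matrix with zero diagonal, $A_{2j-1,2j}=h_j$ and $A_{2j,2j+1}=-J_j$. Each positive eigenvalue $\epsilon_\alpha$, with unit eigenvector $\phi_\alpha$, defines

$$a_\alpha=\sqrt2\sum_{k\ \rm odd}\phi_\alpha(k)\gamma_k,\qquad b_\alpha=\sqrt2\sum_{k\ \rm even}\phi_\alpha(k)\gamma_k .$$

The free part is $\mathcal H_0=\sum_\alpha\epsilon_\alpha\tau_\alpha$, with $\tau_\alpha=-ia_\alpha b_\alpha=2c_\alpha^\dagger c_\alpha-1$. The nonzero entries of $A^{-1}$ are positive. Up to transposition they are

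$$A^{-1}_{2i-1,2j}=\frac{J_i\cdots J_{j-1}}{h_i\cdots h_j},\qquad i\le j. \tag{5}$$

Throughout, $L$ is large, and constants may depend on $d$.

**Lemma 1.** *Let $L^{0.6}\le y\le L$. For a free chain of at most $L$ spins, with probability at least $1-e^{-cy^2/L}$:*

1. *the entries (5) are at least $e^{-y-d(j-i)}$;*
2. *the eigenvalues of $A$ are separated by at least $e^{-y}$;*
3. *every mode has a center $x_\alpha$ with $|\phi_\alpha(k)|\le e^{y-d|k/2-x_\alpha|}$ for all $k$.*

Thus no free mode, at any energy, decays more slowly than the zero-energy solution. This lemma, Theorem 1(a) and Lemma 2 below are proved in the supplemental material.

***A four-mode resonance—*** The idea of Theorem 1(b) is as follows. A transition that flips low-energy modes between sites $\ell$ and $L$ has amplitude $V\sim e^{-d(L-\ell)}$. Hartree shifts make its detuning depend on all other modes, as in spectral diffusion [15]. A fraction $r$ of the configurations is then detuned by only $r$, down to $r\sim2^{-L}$. The bath acts on this resonance if its own Hartree shift $e^{-2d\ell}$ exceeds $r$. The resulting rate is $r(V/r)^2\sim e^{-2d(L-2\ell)}$. This is the four-eigenstate process observed numerically by Ha, Morningstar and Huse [10].

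For the proof, fix $\lambda$ with

$$\tfrac15<\lambda<\min\big(\tfrac13,\tfrac{\ln2}{2d}\big),\qquad d(1-2\lambda)<\kappa, \tag{6}$$

and set

$$\ell=\lfloor\lambda L\rfloor,\quad \Lambda=e^{L^{0.6}},\quad \eta=e^{-L^{0.65}},\quad \mu=e^{-L^{0.7}},\quad N=\lceil L^{0.1}\rceil .$$

Each of $1/\Lambda,\eta,\mu,g$ is smaller than any fixed power of the preceding one. We write $X\lesssim Y$ for $X\le e^{O(L^{0.9})}Y$, and $X\approx Y$ if also $Y\lesssim X$. A factor $g$ beats any such loss.

We choose a *reference chain* with four defect spins, at

$$x_1=\ell,\qquad x_2=\lfloor(L+\ell)/2\rfloor,\qquad x_3=x_2+1,\qquad x_4=L.$$

The other spins form three blocks. We require each block to satisfy Lemma 1 with $y=L^{0.6}$. We also require

$$\Big|\sum_\alpha\nu_\alpha\epsilon_\alpha\Big|\ge\sqrt\eta \tag{7}$$

for every signed sum of between $1$ and $4N$ distinct energies of the isolated blocks. These conditions hold with probability tending to one (see the supplemental material).

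Ten couplings remain. We set $J_{x_2}=0$ and take the other five bonds touching a defect in $[\mu,2\mu]$. We take $h_{x_1}/\eta$, $h_{x_2}/\eta$ and $h_{x_3}/\eta$ in $[1,1.1]$, $[2,2.1]$ and $[4,4.1]$. The weak bonds shift each energy by $O(\mu)$. By continuity we can therefore choose $h_L$ so that the four defect modes obey

$$\epsilon_1+\epsilon_2+\epsilon_3=\epsilon_4 . \tag{8}$$

Apart from this relation, every nonempty signed sum of at most $4N$ distinct energies has modulus at least $\eta/2$.

Around each reference chain we consider a *box* of samples, with uniform measure. The field $h_L$ is shifted by $\omega\in[-L^2g,L^2g]$, every other $t_k$ is shifted by $\zeta_k\in[0,g]$, and $g_k\in[g,g+w]$. We label a configuration of the block modes by $s$. The defect states $(+,+,+,-)$ and $(-,-,-,+)$ are called $\uparrow$ and $\downarrow$.

**Lemma 2.** *Throughout the box there is a unitary $U$ with $\|U\mathcal HU^\dagger-\mathcal H_{\rm eff}\|\le e^{-L^{1.04}}$. Here $\mathcal H_{\rm eff}$ is diagonal in the $\tau_\alpha$, except for a matrix element $V_s$ between $|s\uparrow\rangle$ and $|s\downarrow\rangle$. Let $F_s$ be the difference of their diagonal energies.*

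*(a) One has $|V_s|\approx ge^{-d(L-\ell)}$, $\partial_\omega F_s=-2+o(1)$ and $\partial_{g_k}F_s=O(1)$. At $\omega=0$, $F_s=O(Lg)$.*

*(b) There is a set of $L-O(L^{0.9})$ "active" block modes, including all those centered within $L^{0.8}$ of site 1, with the following property. Let $s\ne s'$ differ only on active modes, and let $\rho$ be the least distance from a differing mode to a defect. Then for some $k$, throughout the box,*

$$|\partial_{g_k}(F_s-F_{s'})|\gtrsim e^{-2d\rho},\qquad|\partial_\omega(F_s-F_{s'})|\lesssim g\,e^{-2d\rho}. \tag{9}$$

*(c) In operator norm, $U\sigma^z_LU^\dagger=\tau_4+o(1)$ and $B\equiv U\sigma_1^xU^\dagger=\sigma_1^x+O(\sqrt g)$. Moreover $|\langle s'\downarrow|B|s\uparrow\rangle|\lesssim ge^{-d(L-\ell)}$.*

*(d) Outside a fraction $e^{-L}$ of the box, all levels of $\mathcal H_{\rm eff}$ are separated by at least $e^{-L^{1.01}}$.*

***Hartree shifts and the avalanche window—*** We now count resonant configurations, by a transversality argument of the kind used for Bernoulli convolutions [16]. Until the last step, probabilities refer to one box. We freeze the inactive modes and put $r=g^2we^{-2d\ell}$.

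By Lemma 2(a), $\mathbb P(F_s\in[r,2r])\approx r/g$. Now use $F_s$ instead of $\omega$ as a coordinate. At fixed $F_s$ one has $d\omega/dg_k=O(1)$. By Eq. (9), $F_{s'}$ is then monotone in $g_k$, with slope $\gtrsim e^{-2d\rho}$ in modulus. Hence, for any $r'>0$,

$$\mathbb P\big(F_s\in[r,2r],\ |F_{s'}|\le r'\big)\lesssim\frac rg\,\frac{r'}{w}\,e^{2d\rho}. \tag{10}$$

Since $\sum_\alpha\phi_\alpha(1)^2=1/2$, some mode $\alpha_0$ has $|\phi_{\alpha_0}(1)|\ge(2L)^{-1/2}$. It is centered within $L^{0.7}$ of site 1, so it is active. Let $s^*$ be $s$ with this mode flipped.

Call $s$ *resonant* if $F_s\in[r,2r]$ and $|F_{s^*}|>r/g$. By Eq. (10) with $\rho\le\ell$, the second condition removes only a fraction $\lesssim g$ of the probability. The number $\mathcal N$ of resonant configurations thus has mean

$$\overline{\mathcal N}\approx2^Lr/g ,$$

which diverges because $2d\lambda<\ln2$.

By completeness and Lemma 1(3), an interval of length $m$ contains at most $m+O(L^{0.7})$ centers. Up to this error, the number of modes at distance at least $\rho$ from every defect is at most

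$$n(\rho)=(\ell-\rho)_++(L-\ell-4\rho)_+ .$$

As $\lambda>1/5$, only $0\le\rho\le\ell$ occurs, and $n(\ell)=0$. The convex function $n(\rho)\ln2+2d\rho$ is at most $L\ln2$ at both endpoints, and hence everywhere between them. Summing Eq. (10) over pairs gives

$$\overline{\mathcal N^2}\lesssim\overline{\mathcal N}\Big(1+\frac rw\,2^L\Big)\lesssim\frac gw\,\overline{\mathcal N}^{\,2}.$$

By the Paley-Zygmund inequality, $\mathcal N\ge\overline{\mathcal N}/2$ with probability $\gtrsim w/g$. This remains true after removing the exceptional set of Lemma 2(d). The eigenvectors of $U\mathcal HU^\dagger$ and $\mathcal H_{\rm eff}$ then agree up to $e^{-L^{1.03}}$, which is negligible below.

For resonant $s$, the states $|s\uparrow\rangle$ and $|s\downarrow\rangle$ mix with an angle

$$\theta\approx|V_s|/r\approx(gw)^{-1}e^{-d(L-3\ell)},$$

which is small because $\lambda<1/3$. For $s^*$ the angle is $\lesssim g\theta$. Let $|n\rangle$ and $|m\rangle$ be the eigenstates close to $|s\uparrow\rangle$ and $|s^*\downarrow\rangle$. Their far-end polarizations differ by $2-o(1)$.

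The element $\langle m|B|n\rangle$ contains a term of modulus $(1+o(1))\,\theta\,|\langle s^*\downarrow|B|s\downarrow\rangle|\ge\theta/(2\sqrt L)$. By Lemma 2(c), its other terms are $\lesssim(g+r)\theta$. Keeping only these pairs in Eq. (2),

$$\Gamma_L\gtrsim2^{-L}\mathcal N\theta^2\gtrsim(gw)^{-1}e^{-2d(L-2\ell)} .$$

By Eq. (6), this implies $\Gamma_L>e^{-2\kappa L}$.

Finally we integrate over reference chains. Their couplings other than $J_{x_2}$ and $h_L$ fill a set of probability $\gtrsim1$. We may take them at least $g$ below the top of their range, so that the shifts $\zeta_k$ preserve the measure. The intervals allowed for $J_{x_2}$ and $h_L$ each have probability $\gtrsim g$. Fubini's theorem gives a total probability $\gtrsim g^2(w/g)$, which is Eq. (4). ∎

***Spin-glass order and exact zero mode—*** We turn to Theorem 2. In the semi-infinite chain, write

$$C(t)=\langle\sigma_1^x(t)\sigma_1^x\rangle_\infty=\int e^{i\Omega t}\,dM(\Omega),$$

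where $M$ is an even probability measure. By the mean ergodic theorem, $\Psi$ exists in the infinite-temperature norm. It is conserved and odd under parity. It is also a limit, in that norm, of operators on finitely many sites. Its weight $Z=M(\{0\})$ is the long-time average of $C(t)$.

We use the Lieb-Robinson bound [17] in the following form. There is a $v$ such that truncating the chain at a distance $n\ge v|t|$ changes $\sigma_1^x(t)$ by $O(e^{-n})$.

Let $X=\sigma_1^x\sigma_L^x$, and let $K_T$ be a normalized Gaussian of width $T$. Its Fourier transform is positive, so

$$2^{-L}\sum_n\langle n|X|n\rangle^2\le\int K_T(t)\,\langle X(t)X\rangle_\infty\,dt .$$

As $L\to\infty$ at fixed $t$, the correlator factorizes into two independent edge correlators with the same law. Averaging over disorder and then sending $T\to\infty$ gives

$$q\le\sum_\Omega\overline{M(\{\Omega\})}^{\,2}. \tag{11}$$

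Since $M$ is even, the right side is at most $\overline Z^2+(1-\overline Z)^2/2$. This proves the claim for $w=0$.

For $w>0$ we show that a given $\Omega\neq0$ is almost surely not an atom. The argument is a change of measure, in the spirit of Ref. [18]. Truncate the chain at $\lceil vT\rceil$ sites and form

$$Y_T=\frac1T\int_0^Te^{-i\Omega t}C(t)\,dt .$$

As $T\to\infty$, $Y_T$ tends to the real number $M(\{\Omega\})$.

Now multiply all couplings of the truncated chain by $1-a/T$, with $0<a|\Omega|<\pi$. This only rescales time, so by dominated convergence

$$Y_T\to M(\{\Omega\})\int_0^1e^{-i\Omega au}\,du .$$

This limit is not real unless $M(\{\Omega\})=0$. But each of the $O(T)$ box distributions has moved by $O(a/T)$ in total variation. The two laws of $Y_T$ therefore differ by $O(a)$, uniformly in $T$, with a constant depending on $g$ and $w$. Hence $\mathbb P(M(\{\Omega\})>0)=O(a)$, and we let $a\to0$. Only $\Omega=0$ survives in Eq. (11), so $q\le\overline Z^2$. ∎

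***Discussions and conclusions—*** We have obtained two results. (i) The relaxation length (3) is discontinuous on the free line, and the window where it exceeds $\xi^*$ at least doubles. (ii) With random interactions, the end-to-end order measured in Ref. [7], if it survives the thermodynamic limit, gives a positive fraction of samples an exact edge mode and infinite edge coherence. No assumption on local integrals of motion or spectral pairing is needed, but we obtain no decay rate for the tail of this mode.

At $d=2\ln2$ our resonance spans three quarters of the chain. The dominant resonances of Ref. [10], in a different model, span a fraction near $0.8$.

Theorem 1 has limits. It concerns lengths $\ln(1/g)\ll L\le[\ln(1/g)]^{1/0.95}$, and the resonant samples it constructs are a small minority. What it proves is that they cost no probability exponential in $L$, unlike equally fast samples of the free chain. The defects can be moved by $o(L)$ sites without changing the exponent. We therefore expect the enhancement to be typical at fixed $g$ once $L$ exceeds a power of $1/g$, but we have not proved this.

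The step from $\xi>\xi^*$ to ergodicity also remains a hypothesis of avalanche theory, as in Ref. [7]. Granting both points, the free-fermion pairing threshold $\delta=\ln2$ lies well inside the ergodic window. This would explain why no unpaired MBL spin glass was seen there. Whether $2\ln2$ is the exact threshold is open.

## Supplemental material: technical estimates

***Proof of Lemma 1—*** By Chernoff's bound, all partial sums of $\ln h_j$ and $\ln J_j$ lie within $y/10$ of their means, except with probability $e^{-c_1y^2/L}$. This gives item 1. Put $u=c_0y^2/L$, with $c_0$ small.

*Gaps.* For small fixed $p$, $\overline{(J/h)^p}=e^{-pd}/(1-p^2)\le1$. Equation (5) and Markov's inequality give $\mathbb P(\|A^{-1}\|>e^u)\le CL^3e^{-pu}$.

Next, let a closed interval $I\subset(0,\infty)$ contain two eigenvalues. By interlacing, deleting any row and the corresponding column leaves an eigenvalue in $I$. Take the last $k$ for which the submatrix $A_{>k}$ has one. Deleting row and column $k+1$ shows that $A_{\le k}$ has one too. These two submatrices are independent (compare Ref. [19]).

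Write $A_{>k}=\varrho\hat A$, where $\varrho$ is the largest ratio of a coupling to its upper limit. Then $\varrho$ is independent of $\hat A$, and $\ln\varrho$ has density at most $2L$. So two positive eigenvalues of $A$ have a ratio in $[1,1+e^{-u}]$ with probability at most $CL^4e^{-u}$. Outside these events all gaps are at least $e^{-2u}$, which gives item 2.

*Decay.* Let $\vartheta=e^{-2u}/(2L)$ and $G(z)=(z-A)^{-1}$. For $k\le l$,

$$|G_{kl}(z)|=t_k\cdots t_{l-1}\frac{|\det(z-A_{<k})\det(z-A_{>l})|}{|\det(z-A)|}.$$

Compare the residue at $\epsilon_\alpha$ with the value at $z=\epsilon_\alpha+i\vartheta$. The numerator grows off the real axis. The nonvanishing factors of the denominator grow by less than a factor 2 in total. With $m_j=(z-A_{\ge j})^{-1}_{jj}$ and $|G_{kk}|\le1/\vartheta$, we get

$$|\phi_\alpha(k)\phi_\alpha(l)|\le2\vartheta|G_{kl}(z)|\le2\prod_{j=k+1}^lt_{j-1}|m_j(z)|. \tag{S1}$$

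Since $|m_j'|\le|m_j|/\vartheta$, we may move $\mathrm{Re}\,z$ to a fixed grid of mesh $\vartheta/(2L)$ at the cost of a constant factor.

The recursion $m_j^{-1}=z-t_j^2m_{j+1}$ gives $m_{2j-1}m_{2j}=(\chi^2-h_j^2)^{-1}$, where $\chi^2=z/m_{2j}$ depends only on couplings to the right of $h_j$. Let $W=e^{d/2}$ and $p<1/2$. Cauchy-Schwarz gives, for every complex $\chi$,

$$\overline{|\chi^2-h^2|^{-p}}\le\int_{-W}^W\frac{dh}{2W}\,|h-\chi|^{-2p}\le\overline{h^{-2p}}=e^{-2p\,\overline{\ln h}+O(p^2)} .$$

Integrate the fields from left to right, and take $p$ to be a small multiple of $y/L$. A product of $n$ such pairs then exceeds $e^{y/10-2n\overline{\ln h}}$ with probability at most $e^{-c_2y^2/L}$. For small $c_0$, this survives the union over $k$, $l$ and the grid.

At most two factors $|m_j|\le1/\vartheta$ are unpaired. The hoppings contribute at most $Ce^{y/5+n(\overline{\ln h}+\overline{\ln J})}$. Thus (S1) is at most $e^{y/2-d(l-k)/2}$. Taking $2x_\alpha$ where $|\phi_\alpha|$ is largest gives item 3. ∎

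***Recovering occupations from bonds—*** The next estimate uses the Lax pair of the Toda lattice [20].

**Lemma 3.** *Let $A$ be real, symmetric and tridiagonal, with zero diagonal and all eigenvalue gaps at least $\Delta$. For real $f_\alpha$, let $\beta_k=\sum_{\epsilon_\alpha>0}f_\alpha\phi_\alpha(k)\phi_\alpha(k+1)$. Then $\Delta\|f\|_2\le6\|A\|\,\|\beta\|_2$.*

*Proof.* Let $Q$ be the odd function of $A$ equal to $\pm f_\alpha$ at $\pm\epsilon_\alpha$. It has zero diagonal, $Q_{k,k+1}=2\beta_k$, and Frobenius norm $\sqrt2\|f\|_2$. Let $Q_+$ be its upper triangular part.

The matrix $[A,Q_+]=-[A,Q_+^T]$ is both upper and lower triangular. So it is diagonal, with entries $2(A_{k-1,k}\beta_{k-1}-A_{k,k+1}\beta_k)$. The antisymmetric matrix $K=Q_+-Q_+^T$ has zero diagonal in the real eigenbasis of $A$. Therefore

$$\sqrt2\,\Delta\|f\|_2=\Delta\|K\|_F\le\|[A,K]\|_F\le8\|A\|\,\|\beta\|_2 .\qquad∎$$

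Since $\partial_{t_k}\epsilon_\alpha=\pm2\phi_\alpha(k)\phi_\alpha(k+1)$, every nonempty signed sum of block energies satisfies

$$\max_k\Big|\partial_{t_k}\sum_\alpha\nu_\alpha\epsilon_\alpha\Big|\ge\Lambda^{-2} \tag{S2}$$

when Lemma 1(2) holds. On an interval of length $\Lambda^{-5}$ in that coupling, the gaps stay above $1/(2\Lambda)$ and the second derivative stays below $\Lambda^2$. So the slope stays above $\Lambda^{-2}/2$ in modulus.

Covering each coupling's range by such intervals, a given sum violates Eq. (7), while Lemma 1(2) holds, with probability at most $CL\Lambda^7\sqrt\eta$. There are $L^{O(N)}$ sums, so Eq. (7) holds with probability tending to one.

***Modes of the reference chain—*** Write $A=A^0+X$, where $X$ contains the five weak bonds. Up to a normalization $1+O(\sqrt\mu)$,

$$\phi_\alpha=\sum_{n\ge0}(G^\perp X)^n\phi_\alpha^0 ,$$

where $G^\perp$ is $(\epsilon_\alpha-A^0)^{-1}$ on the complement of $\phi_\alpha^0$. By Lemma 1 and Eq. (7), $|G^\perp_{kl}|\le CL\Lambda^2\eta^{-1}e^{-d|k-l|/2}$. The $n$th term is therefore bounded by

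$$\Lambda\,(\mu/\eta^2)^n\,e^{-d|k/2-x_\alpha|}. \tag{S3}$$

All modes thus keep the decay rate $d$, and $\phi_\alpha=\phi_\alpha^0+O(\sqrt\mu)$.

Consider a block with matrix $A_B$, joined to defect $i$ by a weak bond $J$ at its boundary site $b$. On this block, the first-order term of $\phi_i$ is

$$\psi=\frac J{\sqrt2}(A_B-\epsilon_i)^{-1}e_b=\frac J{\sqrt2}\sum_{n\ge0}\epsilon_i^nA_B^{-n-1}e_b .$$

Every term is nonnegative, and the terms $n=0,1$ cover the two sublattices. Lemma 1(1) and Eq. (S3) give, throughout the block,

$$\psi(k)\ge\mu\eta^2e^{-d|k/2-x_i|},\qquad\phi_i(k)=\psi(k)\,[1+O(\sqrt\mu)]. \tag{S4}$$

The second-order term reaches the defect $j$ at the other end of the block. On the far Majorana site of that defect, it is the end value of $\psi$ times a weak bond times $\pm h_{x_j}/(\epsilon_i^2-h_{x_j}^2)$. Higher orders are negligible by Eq. (S3). Hence

$$|\phi_1(2x_2)|\approx e^{-d(x_2-x_1)},\qquad|\phi_4(2x_3-1)|\approx e^{-d(x_4-x_3)}. \tag{S5}$$

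***Proof of Theorem 1(a)—*** Without interactions, $\mathcal I=2\sum_\alpha\phi_\alpha(2L-1)\phi_\alpha(2L)\tau_\alpha$, so

$$\Gamma_L=32\sum_\alpha\phi_\alpha(1)^2\phi_\alpha(2L-1)^2\phi_\alpha(2L)^2 .$$

Lemma 1, with $y$ an arbitrarily small multiple of $L$, gives $1/\xi\ge d$. Conversely, a single defect with $h_L\in[\eta,2\eta]$ and $J_{L-1}\in[\mu,2\mu]$ has probability $e^{-o(L)}$. By Eq. (S4), its mode gives $\Gamma_L\gtrsim e^{-2dL}$. ∎

***Proof of Lemma 2—*** *Normal form.* We use $N$ Schrieffer-Wolff rotations. Expand operators in monomials $S$, in which each reference mode contributes $1$, $c$, $c^\dagger$ or $\tau$.

For even $S$, define $\mathrm{len}(S)$ by integrating a weight over the smallest interval containing its centers. The weight is 1 where the part of $S$ to the left has odd fermion parity, and 2 where it is even. Two even monomials commute unless they share a mode. In that case their intervals overlap and their parities add, so len is subadditive.

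For a power series in the parameters $(\omega,\zeta_k,g_k)$, let $\|\cdot\|_*$ be the sum of the moduli of its coefficients. A coefficient of degree $m$ is weighted by $e^{d\,\mathrm{len}(S)-mL^{0.9}}$. Then $\|[X,Y]\|_*\le2\|X\|_*\|Y\|_*$.

For a local term at $k$, the distances from its modes to $k/2$ add up to at least $\mathrm{len}(S)$. So Eq. (S3) gives $\|\mathcal H-\mathcal H_0\|_*\le\Lambda^5e^{-L^{0.9}}$.

At step $m\le N$, let $P$ collect the monomials of degree $m$ that do not commute with $\mathcal H_0$. They involve at most $4m$ modes, so their frequencies are at least $\eta$ in modulus. Hence $[T,\mathcal H_0]=-P$ has an anti-Hermitian solution with $\|T\|_*\le\|P\|_*/\eta$. Conjugation by $e^T$ removes $P$, adds only terms of higher degree, and at most doubles $\|\mathcal H-\mathcal H_0\|_*$. This norm therefore stays below $e^{-L^{0.9}/2}$.

Let $\mathcal H_{\rm eff}$ be the part of degree at most $N$ after the last step. On the box, the remainder is at most $(L^2ge^{L^{0.9}})^{N+1}\le e^{-L^{1.04}}$. Since Eq. (8) is the only resonance, $\mathcal H_{\rm eff}$ has the stated form.

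Its degree-one part is the time average of the perturbation under $\mathcal H_0$. Its terms of degree at least two with $\mathrm{len}(S)\ge x$ sum to

$$\lesssim g^2e^{-dx},\quad\text{with first derivatives}\ \lesssim ge^{-dx}. \tag{S6}$$

*Part (c).* We have $U=1+O(\sqrt g)$, and $\sigma_L^z=\tau_4+o(1)$ by Eq. (S3). The commutator bound extends to odd $Y$ if len is replaced by the diameter. A monomial of $B$ that connects $\uparrow$ to $\downarrow$ has degree at least one and diameter at least $L-\ell$. This gives the last bound.

*Part (a).* The statements on $F_s$ follow from the degree-one part and Eq. (S6). Since $J_{x_2}=0$ in the reference chain, modes 1 and 2 lie to the left of that bond and modes 3 and 4 to its right. Only the interaction $\sigma^z_{x_2}\sigma^z_{x_3}$ then contributes to $V_s$ at degree one.

Put $u_\alpha=\sqrt2\phi_\alpha(2x_2-1)$ and $v_\alpha=\sqrt2\phi_\alpha(2x_2)$. The part of $\sigma^z_{x_2}$ that flips modes 1 and 2 is $a_1a_2(u_1v_2\tau_2-u_2v_1\tau_1)$. At the cut, $h_{x_2}u_\alpha=\epsilon_\alpha v_\alpha$. The matrix element for $\tau_1=\tau_2$ therefore has modulus

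$$|v_1v_2|\,\frac{\epsilon_2-\epsilon_1}{h_{x_2}}\approx e^{-d(x_2-x_1)},$$

by Eq. (S5). On the right of the cut $\tau_3=-\tau_4$, so the energy factor is $(\epsilon_3+\epsilon_4)/h_{x_3}$ and the result is $\approx e^{-d(x_4-x_3)}$. Higher degrees have $\mathrm{len}\ge L-\ell$ and are negligible by Eq. (S6).

*Part (b).* Divide the chain into cells of length $L^{0.9}$, separated by gaps of length $L^{0.8}$, starting at the left end. Discard the cells within $L^{0.9}$ of a defect or of the midpoint of the second or third block. The active modes are those centered in the remaining cells. Only $O(L^{0.9})$ modes are lost.

A monomial contributing to $F_s-F_{s'}$ is diagonal and contains both a defect mode and a differing mode. So it has $\mathrm{len}\ge2\rho$. At degree one, $\omega$ produces no such monomial. By Eq. (S6), this proves the second bound in Eq. (9), and it suffices to prove the first at degree one.

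Put $\nu=(s-s')/2$ and $D_k^{\alpha i}=\phi_\alpha(k)\phi_i(k+2)-\phi_\alpha(k+2)\phi_i(k)$. The coefficient of $\tau_\alpha\tau_i$ in $\gamma_k\gamma_{k+1}\gamma_{k+2}\gamma_{k+3}$ is $\pm4D_k^{\alpha i}D_{k+1}^{\alpha i}$, with a sign independent of $\alpha$. At degree one, therefore,

$$\partial_{g_k}(F_s-F_{s'})=16\sum_{i=1}^4\pm\sum_\alpha\nu_\alpha D_k^{\alpha i}D_{k+1}^{\alpha i}. \tag{S7}$$

Take the cell and the adjacent defect $i$ that realize the distance $\rho$. Number the Majorana sites of that block $1,\dots,n$, toward the defect. For now, replace $\phi_i$ by $\psi$ and $\phi_\alpha$ by $\phi_\alpha^0$.

Use the Cholesky factorization $A_B^2-\epsilon_i^2=R^TR$. The only nonzero entries of $R$ are $R_{kk}$ and $R_{k,k+2}$, and $\|R\|\le\|A_B\|$. The vector $R^TR\psi$ is supported on the last two sites, so $(R\psi)(k)=0$ for $k\le n-2$. For these $k$,

$$D_k^{\alpha i}=\frac{\psi(k+2)}{R_{kk}}\,(R\phi_\alpha^0)(k).$$

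The matrix $RA_BR^{-1}$ is symmetric, because $R^TR$ commutes with $A_B$. It vanishes below the first subdiagonal and exchanges the two sublattices. So it is tridiagonal with zero diagonal. Its unit eigenvectors are $R\phi_\alpha^0/\sqrt{\epsilon_\alpha^2-\epsilon_i^2}$, where $\epsilon_\alpha$ are the block energies.

Apply Lemma 3 to it, with $f_\alpha=\nu_\alpha(\epsilon_\alpha^2-\epsilon_i^2)$ in the chosen cell and $f_\alpha=0$ elsewhere. For some $k$,

$$\Big|\sum_{\alpha\in\rm cell}\nu_\alpha(R\phi_\alpha^0)(k)\,(R\phi_\alpha^0)(k+1)\Big|\ge\Lambda^{-4}.$$

By Lemma 1(3), this site is within $L^{0.7}$ of the cell. Its distance to the defect is thus some $x\le\rho+2L^{0.9}$. By Eq. (S4), the chosen cell and defect contribute at least $\mu^2\eta^5e^{-2dx}$ in modulus to Eq. (S7).

In units of $e^{-2dx}$, the other contributions are bounded as follows.

- Restoring the exact modes adds at most $\mu^{5/2}\eta^{-5}$, by Eqs. (S3) and (S4).
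- Other cells add at most $e^{-cL^{0.8}}$, because of the gaps.
- Other defects vanish at $k$ or are farther away by $L^{0.9}$, and add at most $e^{-cL^{0.9}}$.

All three are much smaller than $\mu^2\eta^5$. This proves Eq. (9).

*Part (d).* Two levels with the same $s$ are separated by at least $\eta/2$, or by at least $2|V_s|\ge e^{-O(L)}$.

For $s\ne s'$, choose the block bond $k$ given by Eq. (S2) for $\nu=(s-s')/2$. In the sector $s$, the operator $\partial_{\zeta_k}\mathcal H_{\rm eff}$ equals the number $\sum_\alpha s_\alpha\partial_{t_k}\epsilon_\alpha$ of the isolated block, up to $O(L\sqrt\mu)$. The difference of the two levels is thus monotone in $\zeta_k$, with slope at least $\Lambda^{-2}$ in modulus.

A union bound over the $4^L$ pairs bounds the exceptional fraction by $2\cdot4^L\Lambda^2g^{-1}e^{-L^{1.01}}\le e^{-L}$. ∎
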